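\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Kb}{{\overline K}}
\newcommand{\kb}{{\overline k}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Products of splinters in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
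We show that over a perfect field of positive characteristic, the product of two varieties which are splinters is again a splinter. The varieties may be affine, proper or neither, and no assumption is made on their canonical classes.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a perfect field and $X/k$ be a normal variety. If $k$ has characteristic zero, the normalized trace makes $\sO_X$ a direct summand of the structure sheaf of every finite cover of $X$. In characteristic $p$ one cannot divide by the degree, and the same property becomes a strong restriction, both on the singularities of $X$ and on its global geometry. For rings it goes back to Hochster's work on the direct summand conjecture \cite{hochster}. For schemes it was studied by Bhatt \cite{bhatt} and, under the name of global $+$-regularity, in \cite{bmpstww}.

\begin{defn}[\cite{bhatt}]
A Noetherian scheme $X$ is a \emph{splinter} if for every finite surjective morphism $\pi:W\to X$, the map $\sO_X\to \pi_*\sO_W$ has an $\sO_X$-linear left inverse. A Noetherian ring is a splinter if its spectrum is.
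\end{defn}

A basic question about any class of varieties is whether it is closed under products. In characteristic zero the splinters are exactly the normal varieties, and the answer is yes. In characteristic $p$ they lie between the globally $F$-regular varieties and the Frobenius split ones, and both of these classes are closed under products (see \cite{hashimoto} for $F$-regularity in the projective case). For splinters the difficulty is that a finite cover of $X\times Y$ is usually not dominated by a product of covers of $X$ and of $Y$. The affine $\Q$-Gorenstein case follows from Singh's theorem \cite{singh} that such splinters are $F$-regular. Without this hypothesis, Datta and Tucker \cite{dt1} proved that the splinter property of rings ascends along \'etale maps, and Lyu extended this to regular maps in characteristic $p$ (see \cite{lyu} and the references there). This treats affine products with one smooth factor. Permanence properties of proper splinters are studied by Krah and Vial \cite{kv}. To our knowledge the general question has remained open, both for two singular affine varieties and for two smooth projective varieties. Our main result answers it.

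\begin{thm}\label{main}
Let $k$ be a perfect field of characteristic $p>0$. Let $X$ be a Noetherian $k$-scheme and $Y$ be a $k$-scheme of finite type, both nonempty. Then $X\times_k Y$ is a splinter if and only if $X$ and $Y$ are splinters.
\end{thm}

The corresponding statement for tensor products of rings is \eqref{rings}. We also prove a version for flat families which are not products, see \eqref{ascent} and \eqref{gor}. The field has to be perfect, since $k'\otimes_k k'$ is not reduced for a finite inseparable extension $k'/k$.

Here is the idea of the proof. Given a finite cover $\pi:W\to X\times Y$, we look for a finite cover $X'\to X$ such that in the cartesian diagram
$$\xymatrix{
W' \ar[r]^-{\pi'}\ar[d] & X'\times Y \ar[r]\ar[d] & X'\ar[d] \\
W \ar[r]^-{\pi} & X\times Y \ar[r] & X
}$$
the map $\sO_{X'\times Y}\to\pi'_*\sO_{W'}$ splits. This is enough because $X$ is a splinter. The hypothesis on $Y$ gives a splitting over the geometric generic point of $X$, and the problem is to remove its poles. A Frobenius splitting of $Y$ defines an operator $C$ on the set of such splittings, which divides the order of the poles by $p$. Iterating $C$ makes the poles arbitrarily small. This suffices when $X$ is globally $F$-regular, as is usual in tight closure theory, but the definition of a splinter allows no pole at all. We show instead that $C$ has a fixed point, and that a fixed point has no poles. This is the extension theorem \eqref{ext}.

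The fixed point comes from the contracting property of $p^{-1}$-linear maps, found by Anderson \cite{anderson} and developed by Blickle \cite{blickle}. The use of a finite dimensional Frobenius orbit to produce a finite cover has a precedent in the work of Huneke and Lyubeznik \cite{hl}. In \eqref{example} we show that \eqref{main} is not a case of a general K\"unneth principle: two cohomology classes may survive in all finite covers while their external product does not. Our argument needs one factor of finite type. It says nothing about the completed tensor product of two arbitrary complete local splinters, nor about mixed characteristic.

\section{An extension theorem}

From now on all rings are commutative, and all rings and schemes are over $\F_p$. A \emph{retraction} of an $\sO_Z$-algebra $\sA$ is an $\sO_Z$-linear map $\theta:\sA\to\sO_Z$ with $\theta(1)=1$. A \emph{Frobenius splitting} \cite{mr} of a scheme $Z$ is an additive map of sheaves $\phi:\sO_Z\to\sO_Z$ such that
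$$\phi(r^ps)=r\,\phi(s)\quad\text{and}\quad \phi(1)=1 .$$
A morphism $Z\to X$ is \emph{Frobenius split} if $F_{Z/X*}\sO_Z$ has a retraction, where $F_{Z/X}:Z\to Z^{(p)}$ is the relative Frobenius. This property is preserved by any base change. If $X$ is perfect, then $Z^{(p)}\to Z$ is an isomorphism, and the property says exactly that $Z$ has a Frobenius splitting.

For an integral scheme $X$ with function field $K$, we fix an algebraic closure $\Kb$ and write $X^+$ for the normalization of $X$ in $\Kb$. It is a perfect scheme. For a domain $R$, the ring $R^+$ is defined in the same way. Subscripts denote base change. Recall that a splinter is normal, so its connected components are integral splinters.

\begin{thm}\label{ext}
Let $X$ be a normal integral Noetherian scheme with function field $K$, and let $f:Z\to X$ be a flat morphism of finite type such that $Z\times_XX^+$ has a Frobenius splitting. Let $\sA$ be a coherent $\sO_Z$-algebra. If $\sA_{\Kb}$ has a retraction on $Z_{\Kb}$, then there is a finite surjective morphism $X'\to X$ such that $\sA_{X'}$ has a retraction on $Z\times_XX'$.
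\end{thm}

The hypothesis on $Z\times_XX^+$ holds whenever $f$ is Frobenius split. We first record what the theorem gives for splinters.

\begin{cor}\label{ascent}
Let $f:Z\to X$ be as in \eqref{ext}. If $X$ and $Z_{\Kb}$ are splinters, then so is $Z$.
\end{cor}
\begin{proof}
Let $\pi:W\to Z$ be finite and surjective, and put $\sA=\pi_*\sO_W$. Since $W_{\Kb}\to Z_{\Kb}$ is finite and surjective, $\sA_{\Kb}$ has a retraction. Let $X'=\Spec_X\sB$ be given by \eqref{ext}. A retraction of $\sA_{X'}$ yields an $\sO_Z$-linear map $\theta:\sA\to f^*\sB$ with $\theta(1)=1$. As $X$ is a splinter, $\sB$ has a retraction $\rho$. Then $f^*\rho\circ\theta$ is a retraction of $\sA$.
\end{proof}

Some hypothesis at the special fibers is needed, as the map $k[t]\to k[t,x]/(x^2-tx)$ shows. However, these fibers are not required to be splinters, or even normal.

Let $Z$ be any scheme with a Frobenius splitting $\phi$, and let $\sA$ be an $\sO_Z$-algebra. For $\theta\in\Hom_{\sO_Z}(\sA,\sO_Z)$ and a local section $a$ of $\sA$, put
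\begin{equation}\label{defC}
(C\theta)(a)=\phi\big(\theta(a^p)\big).
\end{equation}
This is additive in $a$, and $(C\theta)(ra)=\phi(r^p\theta(a^p))=r\,(C\theta)(a)$ for local sections $r$ of $\sO_Z$. Thus $C$ is an additive endomorphism of $\Hom_{\sO_Z}(\sA,\sO_Z)$. It takes retractions to retractions, and $C(r^p\theta)=r\,C\theta$ for $r\in H^0(Z,\sO_Z)$.

The proof of \eqref{ext} uses two lemmas. The first is Anderson's estimate \cite{anderson}. We include the proof because we will need to know what the bound depends on.

\begin{lem}\label{bound}
Let $S$ be an algebra over a perfect field $L$, generated by $y_1,\dots,y_n$, and let $S_{\le d}$ be the $L$-span of the monomials of degree at most $d$. Let $\phi$ be a Frobenius splitting of $S$, and let $A$ be an $S$-algebra generated as a module by $a_1,\dots,a_m$. Write $a_i^p=\sum_j g_{ij}a_j$ with $g_{ij}\in S$. Choose integers $\gamma,\delta\ge 0$ such that
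\begin{enumerate}
\item $\phi(y^\beta)\in S_{\le\gamma}$ for all $\beta\in\{0,\dots,p-1\}^n$,
\item $g_{ij}\in S_{\le\delta}$ for all $i,j$.
\end{enumerate}
Then for every $\theta\in\Hom_S(A,S)$ and all sufficiently large $e$,
$$(C^e\theta)(a_i)\in S_{\le \delta+2\gamma}\qquad (1\le i\le m).$$
\end{lem}
\begin{proof}
Every monomial has the form $y^{p\alpha+\beta}$ with $\beta\in\{0,\dots,p-1\}^n$, and
$$\phi(\lambda y^{p\alpha+\beta})=\lambda^{1/p}y^\alpha\phi(y^\beta)\qquad(\lambda\in L).$$
Hence $\phi(S_{\le d})\subset S_{\le d/2+\gamma}$ for every real $d\ge0$. Since $(C\theta)(a_i)=\phi(\sum_jg_{ij}\theta(a_j))$, a bound $d$ for the degrees of all the $\theta(a_j)$ gives the bound $(d+\delta)/2+\gamma$ for those of the $(C\theta)(a_i)$. On iteration these bounds converge to the integer $\delta+2\gamma$. Their integer parts are therefore eventually at most $\delta+2\gamma$.
\end{proof}

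The second lemma says that an element with arbitrarily small poles has none.

\begin{lem}\label{nopole}
Let $R$ be a normal Noetherian domain with fraction field $K$, and $M$ be a flat $R$-module. Let $u\in M\otimes_R\Kb$ and $0\ne c\in R$. If $c^{1/p^e}u\in M\otimes_RR^+$ for all $e\ge0$, then $u\in M\otimes_RR^+$.
\end{lem}
\begin{proof}
By flatness, $M\otimes_RD$ is a submodule of $M\otimes_R\Kb$ for every ring $R\subset D\subset\Kb$. Choose a finite extension $K'/K$ with $u\in M\otimes_RK'$. The integral closure $R'$ of $R$ in $K'$ is a Krull domain (\cite{bourbaki}, VII, \S1). Thus we have an injection
$$K'/R'\hookrightarrow\bigoplus_{\fp}K'/R'_{\fp},$$
where $\fp$ runs over the primes of height one. It remains injective after tensoring with $M$. So it suffices to show that $u\in M\otimes_RD$ for each of the discrete valuation rings $D=R'_{\fp}$.

Suppose this fails for some $D$, and let $t$ be a uniformizer of $D$. Then $u=t^{-n}w$ with $n\ge1$, where $w\in M\otimes_RD$ has nonzero image in $M\otimes_RD/tD$. Extend the valuation of $D$ to a valuation $v:\Kb^\times\to\Q$ with $v(t)=1$, and let $(V,\fm)$ be its valuation ring. Then $R^+\subset V$. If $p^e>v(c)$, we get
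$$w=\big(t^nc^{-1/p^e}\big)\big(c^{1/p^e}u\big)\in\fm\,(M\otimes_RV).$$
So $w$ vanishes in $M\otimes_RV/\fm$. This is a contradiction, since $V/\fm$ is a field extension of $D/tD$.
\end{proof}

\begin{proof}[Proof of \eqref{ext}]
We may assume that $Z$ is nonempty. Then $Z_{\Kb}$ is nonempty too, by flatness. Fix a Frobenius splitting $\phi$ of $Z\times_XX^+$. It localizes to a Frobenius splitting of the generic fiber $Z_{\Kb}$, which we also call $\phi$. Let $C$ be the operator \eqref{defC} on
$$H=\Hom(\sA_{\Kb},\sO_{Z_{\Kb}}).$$
It satisfies $C(\lambda\theta)=\lambda^{1/p}C\theta$ for $\lambda\in\Kb$. The argument has four steps.\\

\noindent\underline{Step (1)}: Let $\theta_0\in H$ be a retraction, and let $H_0$ be the $\Kb$-span of the retractions $C^e\theta_0$, $e\ge0$. We claim that $H_0$ is finite dimensional. Cover $Z_{\Kb}$ by finitely many affine open sets, and choose finitely many module generators of $\sA_{\Kb}$ on each. An element of $H$ is determined by its values on these generators. By \eqref{bound}, the values of $C^e\theta_0$ for large $e$ lie in finite dimensional spaces which do not depend on $e$. This proves the claim. Note also that $C(H_0)\subset H_0$, and that $\theta(1)$ is a constant in $\Kb$ for every $\theta\in H_0$.\\

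\noindent\underline{Step (2)}: We find a retraction fixed by $C$. The sets $C^e(H_0)$ form a decreasing sequence of subspaces. Hence they are equal to a fixed subspace $H_1$ for large $e$, and $C$ is bijective on $H_1$. Its inverse there is $p$-linear. Now a finite dimensional vector space over an algebraically closed field, with a bijective $p$-linear endomorphism, has a basis of fixed vectors (\cite{mumford}, \S14). Since $H_1$ contains a retraction, some member $\theta$ of such a basis has $\theta(1)\ne0$. From $C\theta=\theta$ we get $\theta(1)=\theta(1)^{1/p}$, that is, $\theta(1)\in\F_p^\times$. Dividing by this constant, we obtain $\theta\in H$ with
$$\theta(1)=1,\qquad C\theta=\theta .$$

\medskip
\noindent\underline{Step (3)}: We show that $\theta$ is regular over all of $X^+$. Let $\Spec S\subset Z$ be an affine open set mapping into a nonempty affine open set $\Spec R\subset X$. Put
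$$T=S\otimes_RR^+\subset S\otimes_R\Kb .$$
Since $\phi$ is defined on $Z\times_XX^+$, we have $\phi(T)\subset T$. Let $a_1,\dots,a_m$ generate the $S$-module $H^0(\Spec S,\sA)$, and write $a_i^p=\sum_jg_{ij}a_j$ with $g_{ij}\in S$. Put $u_i=\theta(a_i)\in S\otimes_R\Kb$. The equation $C\theta=\theta$ reads
$$u_i=\phi\Big(\sum_jg_{ij}u_j\Big).$$
Suppose that $b\in R^+$ satisfies $bu_j\in T$ for all $j$. Then
$$b^{1/p}u_i=\phi\Big(\sum_jg_{ij}\,bu_j\Big)\in T\qquad\text{for all }i.$$
Clearing denominators, we find $0\ne c\in R$ with $cu_j\in T$ for all $j$. By induction, $c^{1/p^e}u_i\in T$ for all $i$ and $e$. Lemma \ref{nopole}, applied with $M=S$, gives $u_i\in T$.\\

\noindent\underline{Step (4)}: Write $X^+=\Spec_X\sB^+$. By Step (3), $\theta$ restricts to an $\sO_Z$-linear map $\sA\to f^*\sB^+$ which sends $1$ to $1$. As $X$ is Noetherian and $\sB^+$ is integral over $\sO_X$, the sheaf $\sB^+$ is the filtered union of its coherent subalgebras $\sB$. Since $f$ is flat, $f^*\sB^+$ is the filtered union of the $f^*\sB$. Since $\sA$ is coherent and $Z$ is quasi-compact, the image of $\sA$ lies in one of them. For this $\sB$, the morphism $X'=\Spec_X\sB\to X$ is finite and surjective, and the induced map $\sA\otimes_{\sO_Z}f^*\sB\to f^*\sB$ is a retraction of $\sA_{X'}$.
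\end{proof}

\section{Proof of the main theorem}

In order to apply \eqref{ascent} to a product, we must know that $Y$ remains a splinter over $\Kb$. Results on change of the base field for rings and for proper schemes can be found in \cite{dt1}, \cite{lyu} and \cite{kv}. The next two lemmas give what we need for an arbitrary scheme of finite type.

\begin{lem}\label{algebraic}
Let $Y$ be a splinter of finite type over a perfect field $k$. Then $Y_{\kb}$ is a splinter.
\end{lem}
\begin{proof}
Any finite surjective morphism to $Y_{\kb}$ comes from a finite surjective morphism $\Spec\sA\to Y_{k'}$, for some finite Galois extension $k'/k$ with group $G$. By Galois descent, the $\sO_{Y_{k'}}$-algebra $\sA'=\bigotimes_{\sigma\in G}\sigma^*\sA$ is the pull back of a coherent $\sO_Y$-algebra $\sA_0$. The morphism $\Spec\sA_0\to Y$ is surjective, because a fiber product of surjective morphisms is surjective. So $\sA_0$, and hence $\sA'$, has a retraction. Composing it with the algebra homomorphism $\sA\to\sA'$ gives a retraction of $\sA$, which we then pull back to $Y_{\kb}$.
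\end{proof}

A splinter of finite type over a perfect field has a Frobenius splitting, since its absolute Frobenius is finite and surjective. We use this in the next lemma and again in the proof of \eqref{main}.

\begin{lem}\label{transcendental}
Let $Y$ be a splinter of finite type over an algebraically closed field $k$. Then $Y_L$ is a splinter for every field extension $L/k$.
\end{lem}
\begin{proof}
Any finite surjective morphism to $Y_L$ is the base change of a finite surjective morphism $\Spec\sA\to Y_B$, where $B\subset L$ is a finitely generated $k$-subalgebra. For each closed point $t$ of $\Spec B$, the fiber $\sA_t$ defines a finite surjective morphism to $Y$, and so has a retraction. We first bound these retractions uniformly in $t$.

Fix a Frobenius splitting $\phi$ of $Y$. Choose a finite cover of $Y$ by affine open sets $Y^\alpha=\Spec S^\alpha$, and finitely many $k$-algebra generators of each $S^\alpha$. Let $a^\alpha_1=1,a^\alpha_2,\dots,a^\alpha_m$ generate the module of sections of $\sA$ over $B\otimes_kS^\alpha$. For $\delta$ large enough we can write
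$$(a_i^\alpha)^p=\sum_jg^\alpha_{ij}a^\alpha_j,\qquad g^\alpha_{ij}\in B\otimes_kS^\alpha_{\le\delta},$$
for all $\alpha$ and $i$. Choose $\gamma$ as in \eqref{bound} for all the $S^\alpha$, and put $N=\delta+2\gamma$. This number does not depend on $t$. Applying a high power of $C$ to any retraction of $\sA_t$, we get from \eqref{bound} a retraction which sends every $a^\alpha_i$ into $S^\alpha_{\le N}$.

The existence of such a retraction is a question of linear algebra. Cover each $Y^\alpha\cap Y^\beta$ by finitely many affine open sets $U$, and on $U_B$ write $a^\alpha_i=\sum_jh_{ij}a^\beta_j$. Let $B\to\kappa$ be a homomorphism to a field. Elements $u^\alpha_i\in\kappa\otimes_kS^\alpha_{\le N}$ are the values on the $a^\alpha_i$ of a retraction of $\sA_\kappa$ if and only if
\begin{enumerate}
\item $\sum_ir_iu^\alpha_i=0$ for each $(r_i)$ in a fixed finite generating set of the relations among the $a^\alpha_i$ over $B\otimes_kS^\alpha$,
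\item $u^\alpha_i=\sum_jh_{ij}u^\beta_j$ on each $U_\kappa$,
\item $u^\alpha_1=1$ for each $\alpha$.
\end{enumerate}
Expand these conditions in $k$-bases of the rings $S^\alpha$ and $H^0(U,\sO_Y)$. We get a finite system of inhomogeneous linear equations in finitely many unknowns, with coefficients in $B$, which is the same for all $\kappa$. It has a solution at every closed point of $\Spec B$. If it had none over the fraction field of $B$, then a $B$-linear combination of the equations would read $0=b$ with $0\ne b\in B$. This is impossible, as $b$ is nonzero at some closed point. Hence the system has a solution over $L$, and $\sA_L$ has a retraction.
\end{proof}

\begin{proof}[Proof of \eqref{main}]
Suppose that $X$ and $Y$ are splinters. Treating the connected components of $X$ one at a time, we may assume that $X$ is normal and integral, with function field $K$. The projection $f:Z=X\times_kY\to X$ is flat and of finite type. Let $\kb$ be the algebraic closure of $k$ in $\Kb$. Then $X^+$ is a $\kb$-scheme, and we have a cartesian diagram
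$$\xymatrix{
Z\times_XX^+ \ar[r]\ar[d] & Y_{\kb}\ar[d]\\
X^+ \ar[r] & \Spec\kb
}$$
By \eqref{algebraic}, $Y_{\kb}$ is a splinter, so it has a Frobenius splitting. As $\kb$ is perfect, the right vertical arrow is a Frobenius split morphism, and therefore so is the left one. As $X^+$ is perfect, $Z\times_XX^+$ has a Frobenius splitting. Moreover $Z_{\Kb}=Y_{\Kb}$ is a splinter by \eqref{transcendental}. Hence $Z$ is a splinter by \eqref{ascent}.

Conversely, suppose that $X\times_kY$ is a splinter, and let $\Spec\sB\to X$ be finite and surjective. The pull back of $\sB$ to $X\times_kY$ has a retraction. Restricting it to the fiber over a point $y\in Y$, we get an $\sO_X$-linear map $\sB\to\sO_X\otimes_k\kappa(y)$ which sends $1$ to $1$. Composing with a $k$-linear map $\kappa(y)\to k$ which fixes $1$ gives a retraction of $\sB$. So $X$ is a splinter, and the same argument applies to $Y$.
\end{proof}

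\begin{cor}\label{rings}
Let $k$ be a perfect field of characteristic $p$. Let $R$ be a Noetherian $k$-algebra and $S$ be a $k$-algebra essentially of finite type. If $R$ and $S$ are splinters, then so is $R\otimes_kS$.
\end{cor}
\begin{proof}
We use two known facts. First, a Noetherian ring is a splinter if and only if all its localizations at primes are (see \cite{dt1}). Second, for an algebra of finite type over $k$, the set of primes at which the localization is a splinter is open \cite{dt2}. Write $S=\Sigma^{-1}S_0$ with $S_0$ of finite type, and let $I\subset S_0$ be an ideal defining the complement of this open set. No prime of $S$ contains $I$, so there is an element $s\in I\cap\Sigma$. Then $S_0[1/s]$ is a splinter. By \eqref{main} so is $R\otimes_kS_0[1/s]$, and hence so is its localization $R\otimes_kS$.
\end{proof}

For affine families with Gorenstein fibers, the Frobenius splitting needed in \eqref{ascent} can be checked on the fibers. The first part of the proof below is a standard lifting argument.

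\begin{cor}\label{gor}
Let $R\to S$ be a flat homomorphism of finite type, where $R$ is a Noetherian domain with fraction field $K$. Assume that all geometric fibers are Gorenstein and have Frobenius splittings. If $R$ and $S\otimes_R\Kb$ are splinters, then so is $S$.
\end{cor}
\begin{proof}
Let $S'\to S$ be the relative Frobenius, a finite homomorphism of flat $R$-algebras. Let $J\subset S'$ be the image of evaluation at $1$ on $\Hom_{S'}(S,S')$. We claim that $J=S'$. It is enough to show that $J$ generates the unit ideal on the fiber over each prime $\fp$ of $R$. So we may assume that $R$ is local, with maximal ideal $\fp$ and residue field $\kappa$.

The map $S'_\kappa\to S_\kappa$ splits after extension to $\overline\kappa$, and hence it splits. The ring $S'_\kappa$ is Gorenstein and $S_\kappa$ is a maximal Cohen--Macaulay module over it. Since $S$ and $S'$ are flat over $R$, this gives
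$$\Ext^1_{S'}(S,S'_\kappa)=\Ext^1_{S'_\kappa}(S_\kappa,S'_\kappa)=0 .$$
Each $\fp^nS'/\fp^{n+1}S'$ is a finite direct sum of copies of $S'_\kappa$. A retraction on the fiber therefore lifts, step by step, to an $S'$-linear map from $S$ to the $\fp$-adic completion $\widehat{S'}$, and this map sends $1$ to a unit. As $\widehat{S'}$ is flat over $S'$, we get $J\widehat{S'}=\widehat{S'}$, and so $J+\fp S'=S'$. This proves the claim. Thus $\Spec S\to\Spec R$ is Frobenius split, and \eqref{ascent} applies.
\end{proof}

This recovers ascent along smooth maps, and it also applies to degenerations. For instance, if a domain $R$ is a splinter and $0\ne r\in R$, then $R[x_1,\dots,x_n]/(x_1\cdots x_n-r)$ is a splinter for all $n\ge1$.

We end with the example announced in the introduction. By Serre duality, a smooth projective variety $Y$ of dimension $n$ is a splinter if and only if $H^n(Y,\omega_Y)\to H^n(W,\pi^*\omega_Y)$ is injective for every finite surjective $\pi:W\to Y$. So for such varieties \eqref{main} says that a certain external product of classes survives in all finite covers. This becomes false if $\omega_Y$ is replaced by another line bundle. The idea that non-torsion bundles of degree zero carry classes which no finite cover kills is not new, see \cite{bhatt} and compare \cite{bm}.

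\begin{prop}\label{example}
Let $k$ be an algebraically closed field of characteristic $p$ which is not algebraic over $\F_p$. There is a smooth projective curve $D/k$ and a line bundle $L$ on $D$ with $H^1(D,L)\ne0$, such that
\begin{enumerate}
\item $H^1(D,L)\to H^1(D',\pi^*L)$ is injective for every finite surjective $\pi:D'\to D$,
\item $H^2(D\times D,L\boxtimes L)=H^1(D,L)^{\otimes2}$ is killed by pull back along some finite surjective morphism $W\to D\times D$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose an ordinary elliptic curve $E$ and a rational function $h$ on $E$ with exactly two poles, both simple, all defined over a finite field $\F_q$. Let $g:D\to E$ be the smooth projective model of the cover $z^p-z=h$. By the formulas of Riemann--Hurwitz and Deuring--Shafarevich (see \cite{crew}), the genus and the $p$-rank of $D$ are both $2p-1$. So $D$ is ordinary. We now work over $k$. Let $P\in\Pic^0(E)$ be a non-torsion line bundle and put $L=g^*P$. Pull back along a finite cover of smooth curves takes non-torsion line bundles to non-torsion ones, as one sees by taking norms. In particular $H^0(D,L)=0$, and $H^1(D,L)$ has dimension $2p-2$.

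Let $F$ denote the $k$-linear $q$-power Frobenius endomorphism of $D$ or of $E$, and put $\sB=F_*\sO_D/\sO_D$. The set of $Q\in\Pic^0(E)$ with $H^0(D,\sB\otimes g^*Q)\ne0$ is closed and defined over $\F_q$. It does not contain $\sO_E$, because $D$ is ordinary. So it is finite and consists of torsion points. Hence $H^1(D,g^*Q)\to H^1(D,F^*g^*Q)$ is injective for every non-torsion $Q$. As $F^*g^*Q=g^*F^*Q$, all iterates of $F$ are injective on $H^1(D,L)$.

Next let $\pi:D'\to D$ be a possibly ramified Galois cover of smooth curves with group $G$, and let $M$ be a non-torsion line bundle of degree zero on $D$. The map $a\mapsto(\sigma a-a)_{\sigma\in G}$ embeds $\sQ=\pi_*\sO_{D'}/\sO_D$ in a direct sum of copies of $\pi_*\sO_{D'}$. Since $H^0(D',\pi^*M)=0$, we get $H^0(D,\sQ\otimes M)=0$. So $H^1(D,M)\to H^1(D',\pi^*M)$ is injective. Every finite surjective morphism to $D$ is dominated by one of the form $F^e\circ\pi$ with $\pi$ Galois, and (1) follows.

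For (2), define $\mu:D\times D\to E$ by $\mu(x,y)=g(x)+g(y)$. Then $L\boxtimes L\cong\mu^*P$. By (\cite{bhatt}, Theorem 1.5), for any proper morphism $\mu:Z\to E$ of Noetherian $\F_p$-schemes there is a finite surjective $\pi:W\to Z$ such that the map
$$\tau_{\ge1}R\mu_*\sO_Z\longrightarrow\tau_{\ge1}R(\mu\pi)_*\sO_W$$
is zero. Apply this with $Z=D\times D$. Since $E$ is a curve, the projection formula gives
$$H^2(Z,\mu^*P)=H^2\big(E,(\tau_{\ge1}R\mu_*\sO_Z)\otimes P\big),$$
and likewise for $W$. Hence $H^2(Z,\mu^*P)\to H^2(W,\pi^*\mu^*P)$ is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{anderson} G.~W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000), 291--303.

\bibitem{bhatt} B.~Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. \textbf{148} (2012), 1757--1786.

\bibitem{bmpstww} B.~Bhatt, L.~Ma, Zs.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron and J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES \textbf{138} (2023), 69--227.

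\bibitem{blickle} M.~Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic Geom. \textbf{22} (2013), 49--83.

\bibitem{bourbaki} N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem{bm} H.~Brenner and P.~Monsky, \emph{Tight closure does not commute with localization}, Ann. of Math. \textbf{171} (2010), 571--588.

\bibitem{crew} R.~Crew, \emph{Etale $p$-covers in characteristic $p$}, Compos. Math. \textbf{52} (1984), 31--45.

\bibitem{dt1} R.~Datta and K.~Tucker, \emph{On some permanence properties of (derived) splinters}, Michigan Math. J. \textbf{73} (2023).

\bibitem{dt2} R.~Datta and K.~Tucker, \emph{Openness of splinter loci in prime characteristic}, J. Algebra \textbf{629} (2023).

\bibitem{hashimoto} M.~Hashimoto, \emph{Surjectivity of multiplication and $F$-regularity of multigraded rings}, Contemp. Math. \textbf{331} (2003), 153--170.

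\bibitem{hochster} M.~Hochster, \emph{Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. \textbf{51} (1973), 25--43.

\bibitem{hl} C.~Huneke and G.~Lyubeznik, \emph{Absolute integral closure in positive characteristic}, Adv. Math. \textbf{210} (2007), 498--504.

\bibitem{kv} J.~Krah and C.~Vial, \emph{On proper splinters in positive characteristic}, arXiv preprint.

\bibitem{lyu} S.~Lyu, \emph{On some properties of birational derived splinters}, arXiv preprint.

\bibitem{mr} V.~B. Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. \textbf{122} (1985), 27--40.

\bibitem{mumford} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{singh} A.~K. Singh, \emph{$\Q$-Gorenstein splinter rings of characteristic $p$ are $F$-regular}, Math. Proc. Cambridge Philos. Soc. \textbf{127} (1999), 201--205.

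\end{thebibliography}

\end{document}
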